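# One edge suffices: maximal components of finite Taylor algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov proved that any two maximal elements of a smooth Taylor algebra are connected by a directed path of thin edges. We prove that any two distinct maximal components are joined by a single majority or affine edge, and any two distinct as-components by a single majority edge. His connectivity theorem follows by a short induction, and the statement on maximal components extends to all finite idempotent Taylor algebras. The main tool is a polynomial retraction, along semilattice paths, onto an algebra with a 3-edge term. It also sharpens Bulatov's quasi-2-decomposition theorem.

## 1. Introduction

All algebras are finite and idempotent, and subuniverses are nonempty. Throughout, $\mathcal V$ is the class of finite algebras in the variety generated by a finite Taylor algebra, and $F\in\mathcal V$ is the free algebra on $x,y$. *Affine* means term equivalent to the full idempotent reduct of a module.

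A *partial semilattice term* is a binary term $\cdot$ of $\mathcal V$ satisfying $x(xy)=(xy)x=xy$. Write $a\le b$ if $ab=ba=b$, so that always $a\le ab$. Write $a\sqsubseteq b$ if there is an *s-path* $a\le\dots\le b$ in the algebra $A$ under consideration. Equivalently, $b=ar_1\cdots r_k$ for some $r_i\in A$, with products bracketed from the left. The sink strong components of the digraph $\le$ are the *maximal components* of $A$, and their elements are *maximal*.

Following Bulatov [8], a pair $ab$ is a (thick) *edge* if $\mathrm{Sg}(a,b)$ has a proper congruence $\theta$, called a witness, such that one of the following holds:

- the quotient is affine (*affine type*);
- some term operation is a semilattice operation on $\{a/\theta,b/\theta\}$ (*semilattice type*);
- some term operation is a majority operation on this set, and none is a semilattice operation on it (*majority type*).

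An algebra is *smooth* if in the last two cases $a/\theta\cup b/\theta$ is always a subuniverse.

In *Bulatov's setting* [9], $\mathcal V$ is generated by a finite class $\mathcal K$ of smooth algebras closed under subalgebras and quotients. A partial semilattice term is fixed that is a semilattice operation on $\{a/\theta,b/\theta\}$ for every semilattice edge of a member of $\mathcal K$. Bulatov also defines directed *thin* affine and majority edges, some of the latter being called *special*. An *as-path* uses $\le$ and thin affine edges, and the corresponding sink components are the *as-components*. A *special path* may also use special majority edges.

### Previous results

Bulatov's connectivity theorem [9, §2] says that any two maximal, or as-maximal, elements of $A\in\mathcal K$ are connected by a special path. It does not bound the number of majority and affine edges on the path. Brady, Đapić, Marković, Prokić and Uljarević [7] recently reproved the main results of this theory for minimal Taylor algebras.

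Stronger connectivity was known when an edge type is absent [10, §§6–7]. In particular, if there are no affine edges, any two distinct maximal components are joined by a two-element majority subalgebra. This is Bulatov's "yellow connectivity property", refined by Brady [5, Proposition 7, Theorem 10]. If there are no semilattice edges, the algebra has few subpowers [10], and in the minimal Taylor case a 3-edge term [1].

Bulatov's quasi-2-decomposition theorem [9, §4] concerns a subdirect product $R$ and a tuple $\mathbf a$ whose binary projections all lie in those of $R$. It gives $\mathbf b\in R$ such that each $\mathrm{pr}_{ij}\mathbf b$ is reachable from $\mathrm{pr}_{ij}\mathbf a$ by an as-path.

### New results

**Theorem A.** *In Bulatov's setting, let $A\in\mathcal K$.*

1. *For any distinct maximal components $C,D$ there are $c\in C$ and $d\in D$ such that $cd$ is an edge of majority or affine type.*
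2. *For any distinct as-components $C,D$ there are $c\in C$ and $d\in D$ such that $cd$ is an edge of majority type.*

No edge type is assumed absent. The proof does not use the connectivity theorem of [9], which we deduce in Section 6.

For the general statement, let $\rho_1,\rho_2,\rho_3$ be the rows of the $3\times7$ matrix whose columns are the triples in $\{x,y\}^3$ other than $(x,x,x)$. A *3-cube term* is a term $q$ with $q(\rho_i)=x$ for $i=1,2,3$. Call a partial semilattice term *admissible* if some term $q$ satisfies
$$x\sqsubseteq q(\rho_i)\ \text{ in }F,\qquad i=1,2,3.$$

**Theorem B.** *Every $\mathcal V$ has an admissible term. In Bulatov's setting, the fixed term $\cdot$ is admissible.*

In the next three theorems $\cdot$ is any admissible term, and smoothness is not assumed. A *3-edge operation* is one satisfying
$$w(y,y,x,x)=w(y,x,y,x)=w(x,x,x,y)=x.$$
An algebra is *neutral* if no covering pair in its own congruence lattice is abelian. Quotients of neutral algebras are neutral. Every simple nonaffine algebra in $\mathcal V$ is neutral, even if it has affine subalgebras.

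**Theorem C.** *There are a binary term $p$ and a 4-ary term $w$ with the following properties. Let $a,b\in A\in\mathcal V$, and put $c=p(a,b)$, $d=p(b,a)$ and $B=\mathrm{Sg}(c,d)$.*

1. *We have $a\sqsubseteq c$ and $b\sqsubseteq d$, and $c,d$ are maximal in $B$.*
2. *If $c\ne d$, then for every maximal congruence $\theta$ of $B$, either $B/\theta$ is affine or some term operation is a majority operation on $\{c/\theta,d/\theta\}$.*
3. *The 3-edge identities for $w$ hold for $x,y\in\{c,d\}$. If $B$ is neutral, some term operation is a majority operation on $\{c,d\}$ itself.*

*Moreover, (2) holds for every pair $c\neq d$ of elements that are maximal in the subalgebra they generate.*

If there are no affine edges, every algebra in $\mathcal V$ is neutral [8, Theorem 5]. So (3) contains the yellow connectivity property.

**Theorem D.** *For every $A\in\mathcal V$ there is an idempotent map $e(z)=zr_1\cdots r_k$, with $r_i\in A$, such that the algebra*
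$$A_e=\bigl(e(A);\ e\circ t\text{ for all terms }t\bigr)$$
*has a 3-edge term. The set $e(A)$ consists of maximal elements and meets every maximal component.*

**Theorem E.** *Let $R$ be a subdirect product of $A_1,\dots,A_n\in\mathcal V$, and let $J$ be the set of $i$ for which $A_i$ is not neutral. Suppose that $\mathbf a\in\prod A_i$ satisfies $\mathrm{pr}_I\mathbf a\in\mathrm{pr}_IR$ for $I=J$ and for all $I$ with $|I|\le2$. Then*
$$\mathbf a\,\mathbf r_1\cdots\mathbf r_k\in R\quad\text{for some }\mathbf r_1,\dots,\mathbf r_k\in R.$$
*If every $A_i$ is simple and nonaffine and every $a_i$ is maximal, then $\mathbf a\in R$.*

Thus quasi-2-decomposition needs no affine steps when at most two factors are non-neutral, whatever affine edges the factors contain.

## 2. Preliminaries

A subuniverse $B$ *$n$-absorbs* $A$ if some $n$-ary term takes values in $B$ whenever at least $n-1$ arguments are in $B$.

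A subdirect $R\le A\times B$ is a bipartite graph. Its connected components induce the *link congruences* on $A$ and $B$, and $R$ is *linked* if it is connected. If $A,B$ are simple, then $R$ is linked or is the graph of an isomorphism.

We use the following published results.

**(F1)** An algebra is Taylor if and only if it has a cyclic term [3]. An abelian Taylor algebra is affine [11].

**(F2)** Every Taylor algebra has a minimal Taylor reduct, and the finite algebras in the variety of this reduct are minimal Taylor [1, Propositions 5.2, 5.4]. Let $A$ be minimal Taylor.

- (a) If $B$ 2-absorbs $A$, then a term operation takes a value in $B$ whenever one of its essential arguments is in $B$ [1, Theorem 5.7].
- (b) Let $S\le A\times A'$ be subdirect, where $A'$ is Taylor and has no proper 2-absorbing subuniverse. Then the *center* $\{a:\{a\}\times A'\subseteq S\}$, if nonempty, 3-absorbs $A$. This is due to Zhuk; see [1, Theorem 5.10].

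**(F3)** If a subuniverse $B$ does not 2-absorb $A$, then some $E\le A^2$ meets $A\times B$ and $B\times A$ but not $B^2$ [2].

**(F4)** If an idempotent variety has no 3-cube term, then its free algebra $G$ on two generators has nonempty proper subsets $U_1,U_2,U_3$ such that the *cross* $\{\mathbf u\in G^3:u_i\in U_i\text{ for some }i\}$ is a subuniverse [13].

**(F5)** A variety with a 3-cube term has a 3-edge term [4]. It therefore has a *parallelogram term* $P$ [12], which satisfies
$$P(x,x,y,z,y,y)=P(y,x,x,y,z,y)=P(y,x,x,y,y,z)=y.$$

**(F6)** In a finite algebra, if $0\prec\alpha$ and $\delta\prec\delta\vee\alpha$ are congruence covers and the first is abelian, then so is the second [11, Theorem 5.7, Lemma 6.2].

**(F7)** In Bulatov's setting, let $ab$ be an affine (majority) edge of $A\in\mathcal K$ with witness $\theta$. Then there is $b'\in b/\theta$ such that $ab'$ is a thin affine (special majority) edge [8]; see also [9, §1.2].

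We also use some elementary facts without comment.

- Under a surjective homomorphism, s-paths project, and they lift from any preimage of their starting point, by lifting the multipliers. Hence maximal components map onto maximal components.
- A product of maximal components is a maximal component of the product.
- A maximal component remains one in any subalgebra containing it.
- By idempotence, $\mathrm{Sg}(X\times Y)=\mathrm{Sg}(X)\times\mathrm{Sg}(Y)$.

The next lemma is Bulatov's [9, §§3, 5]. We include a proof because we need it for an arbitrary partial semilattice term.

**Lemma 1.**

1. *Let $R\le A\times B$ be subdirect and linked, and let $C,D$ be maximal components of $A,B$. If $R$ meets $C\times D$, then $C\times D\subseteq R$.*
2. *Let $T\le A_1\times A_2\times A_3$, and let $C_i$ be maximal components of $A_i$ with $C_i\times C_j\subseteq\mathrm{pr}_{ij}T$ for all $i<j$. If $T$ meets $C_1\times C_2\times C_3$, then it contains this set.*

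*Proof.* (1) First suppose that $\{u\}\times D\subseteq R$ for some $u\in A$. For $c\in C$ put $N(c)=\{d\in D:(c,d)\in R\}$. Path lifting shows that $N(c)\neq\emptyset$.

From $(c,d)(u,d')=(cu,dd')$ we get $N(cu)\supseteq N(c)D\supseteq N(c)$. For $c$ with $|N(c)|$ largest this gives $N(c)D=N(c)$, so $N(c)=D$. Next, if $N(c)=D$ and $c\le c'$, then $(c',d)(c,d')=(c',dd')$ gives $N(c')D\subseteq N(c')$, so $N(c')=D$. Hence $C\times D\subseteq R$.

In general, induct on $|A|+|B|$. The case where one side is a singleton is trivial. Otherwise let $N_0$ be a single vertex, and let $N_{j+1}$ be the set of neighbours of $N_j$. These sets are subuniverses, and $N_j\subseteq N_{j+2}$. Take the least $j$ for which $N_j$ is an entire side, say $B$. Then $N_{j-1}\ne A$, and $R'=R\cap(N_{j-1}\times B)$ is subdirect and linked. Choose a maximal element $(u,d)$ of $R'$ with $d\in D$. By induction $\{u\}\times D\subseteq R'$, and the first case applies.

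(2) Let $K=T\cap(C_1\times C_2\times C_3)$. Path lifting gives $\mathrm{pr}_{ij}K=C_i\times C_j$. Replace $T$ by $\mathrm{Sg}(K)$ and $A_i$ by $\mathrm{Sg}(C_i)$. Now $\mathrm{pr}_{ij}T=A_i\times A_j$.

View $T$ as a subdirect product of $A_1$ and $A_2\times A_3$, with link congruence $\lambda$ on $A_1$. It defines a homomorphism $\varphi:A_2\times A_3\to A_1/\lambda$, which remains surjective when either argument is fixed. Let $b\le b'$ in $A_2$ and $c\in A_3$. Choose $c'$ with $\varphi(b',c')=\varphi(b,c)$. Then
$$\varphi(b,c)=\varphi(b,c)\varphi(b',c')=\varphi(b',cc')=\varphi(b',c)\varphi(b',c')=\varphi(b',c)\varphi(b,c)=\varphi(b',c).$$
So the surjective homomorphism $\varphi(-,c)$ is constant on $C_2$, hence on $A_2$. Thus $T$ is linked, and (1) applies. ∎

## 3. Proof of Theorem B

Let $A_0$ generate $\mathcal V$. Choose a minimal Taylor reduct of $A_0$, let $g$ be a cyclic term of it, and let $\mathcal W$ be the class of finite algebras in its variety.

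We build a partial semilattice term by the standard iteration (see [6, 8]). For a binary term $t$, let $t^\infty(x,y)$ be an iterate of $y\mapsto t(x,y)$ with $t^\infty(x,t^\infty(x,y))=t^\infty(x,y)$. Put
$$t(x,y)=g(x,\dots,x,y),\qquad f=t^\infty,\qquad h(x,y)=f(x,f(y,x)),\qquad x*y=h^\infty(x,y).$$
Then $x*(x*y)=x*y$. The element $z=x*y$ has the form $h(x,y')$, so $f(x,z)=z$. Hence $h(z,x)=f(z,z)=z$, and so $z*x=z$. Thus $*$ is a partial semilattice term.

Until the end of Lemma 2, paths and maximality refer to $*$. We first observe:

> (BA) A 2-absorbing subuniverse $B$ of $A\in\mathcal W$ contains all maximal elements of $A$.

Indeed, if $|A|>1$ then $g$ depends on all its arguments. The term $*$ is built from $g$ and contains both variables, so (F2a) gives $A*B\subseteq B$ and $B*A\subseteq B$. If $a$ is maximal and $b\in B$, then $a*b\in B$ and $a*b\sqsubseteq a$. Hence $a\in B$.

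**Lemma 2.** *Let $R\le A_1\times A_2\times A_3$ with $A_i\in\mathcal W$. Let $B_i$ be the set of $u\in A_i$ such that $R$ contains every triple with $i$-th entry $u$. If $B_1,B_2,B_3$ are nonempty, then $R$ contains every triple of maximal elements.*

*Proof.* Each $B_i$ is a subuniverse, and all binary projections of $R$ are full. If $(u_1,u_2,u_3)\in R$ and $y_i\in B_i$, then $\prod\{u_i,y_i\}\subseteq R$. Therefore
$$\prod_i\mathrm{Sg}(u_i,y_i)\subseteq R.\tag{†}$$

Take a counterexample with $\sum|A_i|$ least. Let $(x_1,x_2,x_3)\notin R$, where $x_i$ lies in a maximal component $C_i$. By Lemma 1(2), $R$ misses $C_1\times C_2\times C_3$. In Steps 1–3 we argue for $i=1$; the other cases are symmetric.

*Step 1: $\mathrm{Sg}(x_i,y)=A_i$ for every $y\in B_i$.* The algebra $\mathrm{Sg}(x_1,y)$ has a maximal element $x_1'\in C_1$. If this algebra were proper, restricting $R$ to it and using minimality would give $(x_1',x_2,x_3)\in R$, a contradiction.

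Together with (†), Step 1 gives
$$B_1=\{u:(u,x_2,x_3)\in R\}.\tag{‡}$$

*Step 2: if a proper subalgebra $A'$ of $A_i$ meets $B_i$, then its maximal elements lie in $B_i$.* For such an element $u$, minimality gives $(u,x_2,x_3)\in R$. Apply (‡).

*Step 3: if $y\in B_i$ and $y\le y'$, then $y'\in B_i$.* Take $y_2\in B_2$. Then $R$ contains
$$(y,x_2,x_3)*(y',y_2,x_3)=(y',x_2*y_2,x_3).$$
Since $x_2*y_2\sqsubseteq x_2$, multiplying by suitable triples $(y,r,x_3)\in R$ gives $(y',x_2,x_3)\in R$. Apply (‡).

*Step 4: one ternary term $m$ witnesses that $B_i$ 3-absorbs $A_i$ for all $i$.* By Step 3, $B_i$ contains a maximal element. By Step 1, $A_i$ is then generated by two maximal elements. By (BA), it has no proper 2-absorbing subuniverse.

This property passes to products, because the projections and nonempty fibres of a 2-absorbing subuniverse are 2-absorbing. Now view $R$ in each of the three ways as a subdirect product of $A_i$ and the product of the other two factors. The direct product of these three binary relations has center $B_1\times B_2\times B_3$. By (F2b), this set 3-absorbs $A_1\times A_2\times A_3$, which gives $m$.

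*Step 5: the contradiction.* Since $x_i\notin B_i$, the subuniverse $B_i$ is proper, so it does not 2-absorb $A_i$. By (F3) there is $E_i\le A_i^2$, disjoint from $B_i^2$, containing pairs $(t_i,b_i)$ and $(y_i,s_i)$ with $b_i,y_i\in B_i$. Put
$$(u_1,u_2,u_3)=m\bigl((y_1,t_2,t_3),\,(t_1,y_2,t_3),\,(t_1,t_2,y_3)\bigr)\in R.$$
Applying $m$ in the same pattern to $(y_i,s_i)$ and two copies of $(t_i,b_i)$ gives $(u_i,b_i')\in E_i$ with $b_i'\in B_i$.

Suppose $A'=\mathrm{Sg}(u_i,y_i)$ is proper. By Step 2 there is an s-path in $A'$ from $u_i$ into $B_i$. Since $A'\subseteq\mathrm{pr}_1E_i$, it lifts to a path in $E_i$ starting at $(u_i,b_i')$. By Step 3 the lifted path ends in $B_i^2$, which is impossible.

So $\mathrm{Sg}(u_i,y_i)=A_i$ for all $i$. By (†), $R$ is the full product, a contradiction. ∎

*Proof of Theorem B.* Let $F'\subseteq F$ be the free algebra of $\mathcal W$ on $x,y$. Let $R\le(F')^3$ be generated by $\{x,y\}^3\setminus\{(x,x,x)\}$. In the notation of Lemma 2, $y\in B_i$ for each $i$. Choose a maximal $x'\in F'$ with $x\sqsubseteq x'$. Then $(x',x',x')\in R$, so some term $q$ has $q(\rho_i)=x'$ for all $i$. Hence $*$ is admissible.

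In Bulatov's setting, take a cyclic term $g_0$ of $A_0$ and put
$$g_1(x_1,\dots,x_n)=g_0(x_1x_2\cdots x_n,\ x_2\cdots x_nx_1,\ \dots,\ x_nx_1\cdots x_{n-1}).$$
This term is cyclic, so the minimal Taylor reduct above can be chosen to be a reduct of $(A_0;g_1)$.

Suppose $a\neq b$ and $a*b=b*a=b$ in a member of $\mathcal K$. Then $ab$ is a semilattice edge witnessed by equality, so $\cdot$ is a semilattice operation on $\{a,b\}$. On this set $g_1$ is the product of its arguments, so every term in $g_1$ is a product of variables. Hence $*$ and $\cdot$ agree on $\{a,b\}$.

Consequently $\mathcal K$, and therefore $\mathcal V$, satisfies
$$x\cdot(x*y)=(x*y)\cdot x=x*y.$$
So every $*$-path in $F$ is a $\cdot$-path, and $\cdot$ is admissible. ∎

From now on $\cdot$ is an admissible term.

## 4. Proof of Theorem D

The use of polynomial retractions is borrowed from tame congruence theory [11] and from Maróti [14].

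Let $M(A)$ be the monoid of maps $z\mapsto zr_1\cdots r_k$ with $r_i\in A$ and $k\ge0$. Choose $e\in M(A)$ with range of least size. Passing to a power, assume that $e$ is idempotent. Then $A_e$ is an idempotent algebra.

For $\mu\in M(A)$, the range of $e\circ\mu\circ e$ is contained in $e(A)$, and so equals it. Therefore
$$e\circ\mu\ \text{ permutes }e(A)\quad\text{for every }\mu\in M(A).$$
In particular $\mu(u)\sqsubseteq u$ for $u\in e(A)$, so all elements of $e(A)$ are maximal. Also, $e$ maps each maximal component into itself.

By admissibility there are binary terms $p_{ij}$ such that $\mathcal V$ satisfies
$$q(\rho_i)=x\,p_{i1}(x,y)\cdots p_{ik_i}(x,y),\qquad i=1,2,3.$$
Consider the following operations of $A_e$:
$$\hat q=e\circ q,\qquad \pi_i(z,x,y)=e\bigl(z\,p_{i1}(x,y)\cdots p_{ik_i}(x,y)\bigr).$$
They satisfy $\hat q(\rho_i)=\pi_i(x,x,y)$, and the $|A|!$-th iterate of $z\mapsto\pi_i(z,x,y)$ is the identity map. Both facts are identities. So they also hold in the finite free algebra $G$ on two generators in the variety of $A_e$.

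Suppose $A_e$ has no 3-cube term. By (F4) there is a cross $X\le G^3$, given by sets $U_1,U_2,U_3$. Choose $x_i\notin U_i$ and $y_i\in U_i$. For $j=2,3$ choose $z_j$ with $\pi_1(z_j,y_j,y_j)=x_j$. For $u\in U_1$, applying $\pi_1$ to
$$(u,z_2,z_3),\quad(x_1,y_2,y_3),\quad(y_1,y_2,y_3)\in X$$
gives $(\pi_1(u,x_1,y_1),x_2,x_3)\in X$.

Thus the permutation $\pi_1(-,x_1,y_1)$ preserves the finite set $U_1$, and hence its complement. So $\pi_1(x_1,x_1,y_1)\notin U_1$. By symmetry, $\pi_i(x_i,x_i,y_i)\notin U_i$ for every $i$.

The seven triples of $\prod\{x_i,y_i\}$ other than $(x_1,x_2,x_3)$ lie in $X$. But $\hat q$ maps them to $(\pi_i(x_i,x_i,y_i))_{i=1}^3\notin X$, a contradiction. Hence $A_e$ has a 3-cube term. By (F5) it has a 3-edge term and a parallelogram term. ∎

## 5. Proof of Theorem E

For $T\le\prod A_i$, we let right multiplications by sequences of elements of $T$ act on the whole product, and call these maps *$T$-multiplications*. They preserve each condition $\mathrm{pr}_I\mathbf a\in\mathrm{pr}_IT$.

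**Lemma 3.** *Let $T$ be a subdirect product of $A_1,A_2,A_3\in\mathcal V$, and let $\mathrm{pr}_{ij}\mathbf a\in\mathrm{pr}_{ij}T$ for all $i<j$. Suppose that $a_1$ and $(a_2,a_3)$ are connected in the bipartite graph $T\subseteq A_1\times\mathrm{pr}_{23}T$. Then some $T$-multiplication maps $\mathbf a$ into $T$.*

*Proof.* Apply Section 4 to the algebra $T$. The resulting map extends to a $T$-multiplication $e=(e_1,e_2,e_3)$. Give $A_i'=e_i(A_i)$ the operations $e_i\circ t$. Then $T_e$ is a subdirect product of the $A_i'$, so these algebras share a parallelogram term $P$.

Since $e$ acts coordinatewise, the hypotheses on $T$ and $\mathbf a$ also hold for $T_e$ and $\mathbf b=e(\mathbf a)$. We show that $\mathbf b\in T_e\subseteq T$.

For $T_e\le S\le\prod A_i'$ put
$$S^+=\{(u,\mathbf v):\ (u,\mathbf v'),(u',\mathbf v'),(u',\mathbf v)\in S\text{ for some }u'\in A_1',\ \mathbf v'\in A_2'\times A_3'\}.$$
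This is a subalgebra containing $S$. If $\mathbf b\in S^+$, then for suitable $u',v_j',z_j$ the relation $S$ contains all columns of
$$\begin{pmatrix}u'&u'&b_1&z_1&b_1&b_1\\ b_2&v_2'&v_2'&b_2&z_2&b_2\\ b_3&v_3'&v_3'&b_3&b_3&z_3\end{pmatrix}.$$
Applying $P$ gives $\mathbf b\in S$.

Let $S_0=T_e$ and $S_{k+1}=S_k^+$. By the connectedness hypothesis, $\mathbf b\in S_k$ for some $k$. Descending on $k$ gives $\mathbf b\in S_0$. ∎

**Lemma 4.** *Let $n\ge3$ and let $T$ be a subdirect product of $A_1,\dots,A_n\in\mathcal V$, with $A_1$ neutral. If $\mathrm{pr}_I\mathbf a\in\mathrm{pr}_IT$ for every proper subset $I$ of the coordinates, then some $T$-multiplication maps $\mathbf a$ into $T$.*

*Proof.* Induct on $\sum|A_i|$. Let $\lambda_i$ be the link congruence on $A_i$ when $T$ is viewed as a relation between coordinate $i$ and the remaining coordinates.

*Case 1: some $\lambda_i\ne0$.* Factor coordinate $i$ by $\lambda_i$, apply the induction hypothesis, and lift the multipliers. This moves $\mathbf a$ to a tuple $\mathbf a'$ that agrees with a tuple of $T$ outside coordinate $i$, and agrees with it modulo $\lambda_i$ at $i$. So $a_i'$ is connected to the rest of $\mathbf a'$.

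Split the coordinates other than $i$ into two nonempty groups. Apply Lemma 3 to $\mathbf a'$, taking as factors $A_i$ and the projections of $T$ onto these groups.

*Case 2: all $\lambda_i=0$.* Let $\eta_1,\eta_2,\beta$ be the kernels of the projections of $T$ onto $\{1\}$, $\{2\}$ and $\{3,\dots,n\}$. Then $\beta\wedge\eta_1=\beta\wedge\eta_2=0$. So $\eta_1$ and $\eta_2$ centralize $\beta$, and hence so does their join. Therefore
$$\gamma=\beta\wedge(\eta_1\vee\eta_2)$$
is abelian.

Choose $\mathbf t_j\in T$ agreeing with $\mathbf a$ outside coordinate $j$. Then $\mathbf t_1\mathrel\beta\mathbf t_2$ and $\mathbf t_1\mathrel{\eta_2}\mathbf t_3\mathrel{\eta_1}\mathbf t_2$, so $\mathbf t_1\mathrel\gamma\mathbf t_2$.

Suppose $\gamma\neq0$. Take an atom $\alpha\le\gamma$, and a congruence $\delta\ge\eta_1$ maximal with $\delta\wedge\alpha=0$. Every congruence strictly above $\delta$ contains $\alpha$, so $\delta\prec\delta\vee\alpha$. By (F6) this cover is abelian, contrary to the neutrality of $T/\eta_1\cong A_1$.

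Hence $\gamma=0$. So $\mathbf t_1=\mathbf t_2$, and this tuple is $\mathbf a$. ∎

*Proof of Theorem E.* Among the images $\mathbf b$ of $\mathbf a$ under $R$-multiplications, choose one for which the family $\{I:\mathrm{pr}_I\mathbf b\in\mathrm{pr}_IR\}$ is maximal. If $\mathbf b\notin R$, take a minimal $I$ outside this family. Then $|I|\ge3$ and $I\not\subseteq J$. Applying Lemma 4 to $\mathrm{pr}_IR$ and lifting the multipliers enlarges the family, a contradiction. So $\mathbf b\in R$.

For the last assertion, let $C_i$ be the maximal component of $a_i$. If some $\mathrm{pr}_{ij}R$ with $i\ne j$ is the graph of an isomorphism, coordinate $j$ can be deleted. So assume that all binary projections are linked. Lemma 1(1) gives $C_i\times C_j\subseteq\mathrm{pr}_{ij}R$, and the first assertion shows that $R$ meets $\prod C_i$. Now $\prod_{i\in I}C_i\subseteq\mathrm{pr}_IR$ follows by induction on $|I|$: split $I$ into three nonempty groups and apply Lemma 1(2). ∎

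## 6. Proofs of Theorems C and A

Call $(a,b)$ *balanced* if it is a maximal element of $\mathrm{Sg}\{(a,b),(b,a)\}$. Brady used this condition for bounded width algebras [5, Theorem 10]. Homomorphic images of balanced pairs are balanced. By projection, both entries of a balanced pair are maximal in $\mathrm{Sg}(a,b)$.

**Lemma 5.** *If $(a,b)$ is balanced, then some term satisfies the 3-edge identities for $x,y\in\{a,b\}$. If in addition $B=\mathrm{Sg}(a,b)$ is neutral, then some term is a majority operation on $\{a,b\}$.*

*Proof.* Put $u=(a,b)$, $v=(b,a)$ and $R=\mathrm{Sg}(u,v)$. Let $C$ be the maximal component of $u$ in $R$. Define subalgebras of $R^3$ by
$$Q=\mathrm{Sg}\{(v,u,u),(u,v,u),(u,u,v)\},\qquad Q'=\mathrm{Sg}\bigl(Q\cup\{(v,v,u)\}\bigr).$$
The two assertions say that $(u,u,u)\in Q'$ and that $(u,u,u)\in Q$, respectively.

Each binary projection of $Q$ contains $(\{u\}\times R)\cup(R\times\{u\})$. It is therefore linked, and it contains $C\times C$ by Lemma 1(1). By Lemma 1(2), it suffices to show that $Q'$, respectively $Q$, meets $C^3$.

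In the bipartite graph $Q'\subseteq R\times R^2$, the vertices $u,\ (v,u),\ v,\ (u,u)$ form a walk. By Lemma 3, some $Q'$-multiplication maps $(u,u,u)$ into $Q'$. The image lies in $C^3$, because the multipliers lie in $R^3$.

If $B$ is neutral, view $Q$ as a subdirect subalgebra of $B^6$. Its binary projections contain those of $(u,u,u)$. By Theorem E, some $Q$-multiplication maps $(u,u,u)$ into $Q$, and again the image lies in $C^3$. ∎

*Proof of Theorem C.* We first prove (2) for any $c\ne d$ that are maximal in $B=\mathrm{Sg}(c,d)$. The simple algebra $S=B/\theta$ is generated by the distinct maximal elements $\bar c=c/\theta$ and $\bar d=d/\theta$. Put $R=\mathrm{Sg}\{(\bar c,\bar d),(\bar d,\bar c)\}$.

If $R$ is the graph of an automorphism, its first projection is an isomorphism onto $S$. Otherwise $R$ is linked, and by Lemma 1(1) it contains the product of the maximal components of $\bar c$ and $\bar d$. In both cases $(\bar c,\bar d)$ is balanced. If $S$ is not affine, then it is neutral by (F1), and Lemma 5 supplies the majority operation.

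Now let $\sigma$ be the automorphism of $F$ that swaps $x$ and $y$. Among the $p\in F$ with $x\sqsubseteq p$, choose one for which $H=\mathrm{Sg}(p,\sigma p)$ is smallest. If $p\sqsubseteq p'$ in $H$, then $\mathrm{Sg}(p',\sigma p')\subseteq H$, so equality holds. We may therefore assume that $p$ is maximal in $H$.

The algebra $\mathrm{Sg}\{(p,\sigma p),(\sigma p,p)\}$ is the graph of $\sigma|_H$, so $(p,\sigma p)$ is balanced. Let $w$ be the term given by the first part of Lemma 5 for this pair.

The homomorphism $F\to A$ with $x\mapsto a$ and $y\mapsto b$ sends $(p,\sigma p)$ to $(c,d)$. So $a\sqsubseteq c$ and $b\sqsubseteq d$, the pair $(c,d)$ is balanced, and $w$ satisfies the 3-edge identities on $\{c,d\}$. This proves (1) and the first part of (3). The second part of (3) is Lemma 5. ∎

*Proof of Theorem A.* By Theorem B, Theorem C applies in Bulatov's setting. We claim that if $c\ne d$ are maximal in $B=\mathrm{Sg}(c,d)\in\mathcal K$, then every maximal congruence $\theta$ of $B$ witnesses that $cd$ has affine or majority type.

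By Theorem C we need only exclude a semilattice operation on $\{c/\theta,d/\theta\}$. If there were one, smoothness would give $B/\theta=\{c/\theta,d/\theta\}$, and $\cdot$ would be a semilattice operation on this set. Its two elements could not then both be maximal. This proves the claim.

(1) Take $a\in C$ and $b\in D$. Then $p(a,b)\in C$ and $p(b,a)\in D$, and the claim applies to this pair.

(2) Choose $c\in C$ and $d\in D$ with $B=\mathrm{Sg}(c,d)$ smallest. Moving $c,d$ along s-paths in $B$ keeps them in $C,D$, and so does not change $B$. We may thus assume that both are maximal in $B$.

Let $\theta$ be a maximal congruence of $B$. If it witnessed the affine type, (F7) would give a thin affine edge $cd'$ with $d'\in d/\theta$. Then $d'\in C$ and $\mathrm{Sg}(d',d)\subseteq d/\theta\subsetneq B$, contrary to the choice of $B$. So $cd$ has majority type. ∎

**Corollary (Bulatov's connectivity theorem).** *In $A\in\mathcal K$ there is a special path from any element $a$ to any maximal or as-maximal element $b$.*

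*Proof.* An as-maximal $b$ is reachable by an as-path from any maximal $b'$ with $b\sqsubseteq b'$. So assume that $b$ is maximal, and induct on $|A|$.

Follow an s-path from $a$ into a maximal component $C$. If $b\in C$, we are done. Otherwise Theorem A gives a majority or affine edge $cd$, with witness $\theta$, from $C$ to the component of $b$. By (F7), a thin affine or special majority edge leads from $c$ into the proper subalgebra $d/\theta$. By induction, we can continue inside $d/\theta$ to a maximal element $d''$ of this subalgebra with $d\sqsubseteq d''$. Finally $d''\sqsubseteq b$ in $A$. ∎

## 7. Sharpness

**The edge in Theorem A(1) cannot be required to be thin, or to be witnessed by equality.** Let $A=\{0,1\}^2$ have one ternary operation $t$, acting as $x+y+z \pmod 2$ on the first factor and as majority on the second. The term $t(x,x,y)$ acts as different projections on the two factors, so subalgebras and congruences are products. It follows that $A$ and its subalgebras and quotients are smooth and have no semilattice edges. Every singleton is therefore a maximal component.

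Let $a=(0,0)$ and $b=(1,1)$. Equality does not witness an edge $ab$, because $\mathrm{Sg}(a,b)=A$ is not affine and the first factor has no majority or semilattice term.

Let $g,h$ be Bulatov's uniform operations [9, §1.1]. By definition, a thin majority edge $ab$ must have $b\in\mathrm{Sg}(a,g(a,b,b))$, and a thin affine edge must have $b\in\mathrm{Sg}(a,h(a,a,b))$. Here $g(a,b,b)=(0,1)$ and $h(a,a,b)=(1,0)$, so both conditions fail. The same argument applies to $ba$.

**Maximality of one endpoint is not enough.** On $A=\{0,1,2\}$ define
$$m(x,y,z)=\begin{cases}0&\text{if all arguments are }0,\\2&\text{if at least two are }2,\\1&\text{otherwise,}\end{cases}\qquad t(x,y)=\begin{cases}1&\text{if }\{x,y\}=\{0,2\},\\x&\text{otherwise.}\end{cases}$$
The operation $m$ is cyclic, so $A$ is Taylor. The subalgebra $\{0,1\}$ is a semilattice with $0\le1$, the subalgebra $\{1,2\}$ is a majority algebra, and $\mathrm{Sg}(0,2)=A$. The maps $t(0,-)$ and $t(2,-)$ show that $A$ is simple. It is not affine, since it has a semilattice subalgebra.

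Both operations preserve $A^2\setminus\{(2,2)\}$ and every $A^n\setminus\{(0,\dots,0)\}$. Hence no term is a semilattice or majority operation on $\{0,2\}$, and this pair is not an edge. The only edges are the two subalgebras above, so $A$ is smooth. The maximal component $\{2\}$ is not joined by an edge to the nonmaximal element $0$.
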